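\documentclass[reqno]{amsart}
\usepackage{amssymb}
\usepackage{a4wide}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\C}{{\mathbb C}}
\newcommand{\R}{{\mathbb R}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\BB}{{\mathcal B}}
\newcommand{\DD}{{\mathcal D}}
\newcommand{\KK}{{\mathcal K}}
\newcommand{\NN}{{\mathcal N}}
\newcommand{\OO}{{\mathcal O}}
\newcommand{\QQ}{{\mathcal Q}}
\newcommand{\cS}{{\mathcal S}}
\newcommand{\om}{\omega}
\newcommand{\Om}{\Omega}
\newcommand{\wt}{\widetilde}
\newcommand{\wh}{\widehat}
\newcommand{\ov}{\overline}
\newcommand{\ot}{\otimes}
\newcommand{\be}{{\mathbf e}}
\newcommand{\bos}{{\operatorname{bos}}}
\newcommand{\hol}{{\operatorname{hol}}}
\newcommand{\vol}{{\operatorname{vol}}}
\newcommand{\Ber}{\operatorname{Ber}}
\newcommand{\Pf}{\operatorname{Pf}}
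\newcommand{\Res}{\operatorname{Res}}
\newcommand{\tr}{\operatorname{tr}}
\renewcommand{\Im}{\operatorname{Im}}

\numberwithin{equation}{section}

\title[Zeros and poles of the supermeasure]
{Zeros and poles of the superstring supermeasure on the moduli space of stable supercurves}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Felder, Kazhdan and Polishchuk proved that the superstring supermeasure has no pole along the theta-null divisor for genus $g\le 11$, and Deligne removed the bound on $g$. We extend this theorem from smooth to arbitrary even stable supercurves. Up to the poles of the Mumford isomorphism and a classical logarithmic factor, the supermeasure is the tenth power of a bounded function, which is holomorphic over the curves of compact type. We also find the exact orders of the supermeasure. The order is $\max(11-g,0)$ along the theta-null divisor, and $\max(8-g_1,-2)$ along the divisor of unions of two odd spin curves of genera $g_1\le g_2$.
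\end{abstract}

\maketitle

\section{Introduction}

Let $\cS^+=\cS^+_g$ be the moduli space of supercurves of genus $g$ with even theta-characteristic. It is a smooth superstack of dimension $3g-3|2g-2$, with a smooth compactification $\ov{\cS}{}^+$ by stable supercurves \cite{Deligne,FKP2}. The vacuum amplitude of type II superstring theory is an integral of the \emph{supermeasure} $\mu$, see \cite{Witten,FKP1}. This is a section of the Berezinian of $\cS^+\times(\cS^+)^c$, where $c$ denotes the complex conjugate space. It is defined near the \emph{quasi-diagonal}, which consists of curves $C$ with two spin structures $L$, $L'$. One obtains $\mu$ by applying the super Mumford isomorphism to $s^5$, where $s$ is the inverse determinant of the hermitian pairing between holomorphic differentials. This definition breaks down on the \emph{theta-null divisor} $\DD_0$, where the spin structure has sections and the superperiod matrix has a pole.

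Following an argument of Witten \cite{Witten-hol}, Felder, Kazhdan and Polishchuk \cite[Thm.\ 5.2]{FKP1} showed that $\mu$ extends across $\DD_0$ for $g\le 11$. Their proof gives the lower bound $11-g$ for the order of $\mu$ along $\DD_0$ (see \cite[Rem.\ 2.2]{FKP3}). Deligne then proved that $s$ is regular in every genus \cite[Thm.\ 2.1]{FKP3}. There are versions with Ramond punctures, due to Donagi and Ott \cite{DO} and to Donagi \cite{Donagi}. Most recently, Corr\^ea, Donagi and Noja \cite[Thms.\ D, F]{CDN} showed that the zero scheme of the measure is defined by the tenth power of a Pfaffian ideal, and gave lower bounds for its vanishing in the odd directions. All of these results concern smooth supercurves. Near the boundary the superperiods were studied in \cite{FKP3}, in genus $2$ and, for arbitrary genus, at the points where the spin structure has no sections. The latter condition excludes the closure of $\DD_0$. It also excludes entire boundary divisors, namely the divisors $\Delta^-_{g_1}$ of unions of two odd spin curves of genera $g_1\le g_2$.

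The first result of this paper is a regularity theorem at every point of the compactified quasi-diagonal, with no condition on the genus, the nodes or the spin structures (see Theorem \ref{reg-thm}). It states that locally
$$\mu=\pm\frac{F^{10}}{\det(\wt\tau-\tau)^5}\cdot\frac{\vol}{\prod_e q_e}\cdot\frac{\wt{\vol}}{\prod_e\wt q_e}.$$
Here $\vol$ is a generator of the Berezinian of $\ov{\cS}{}^+$, the $q_e$ are the classical smoothing parameters of the nodes, and the tilde refers to the conjugate factor. The matrix $\tau$ differs from the classical period matrix by a holomorphic nilpotent term. The function $F$ is a polynomial in the entries of $(\wt\tau-\tau)^{-1}$ with holomorphic coefficients. In particular, $s$ is always bounded, and it is holomorphic when $C$ is of compact type.

The second part of the paper determines how much $\mu$ vanishes. At each point we find the smallest ideal of functions on $\ov{\cS}{}^+$ whose extension contains $F^{10}$ (Theorem \ref{ideal-thm}). We deduce the following exact orders (Theorems \ref{theta-thm} and \ref{bdry-thm}):
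$$\operatorname{ord}_{\DD_0}\mu=\max(11-g,0),\qquad \operatorname{ord}_{\Delta^-_{g_1}}\mu=\max(8-g_1,-2).$$
Since $\DD_0$ is a divisor only in the reduced space, the first order is a maximum over all lifts of its multiples to $\cS^+$. On the diagonal we may also allow lifts that depend on the conjugate variables. Thus the bound $11-g$ is optimal for $g\le 11$, and $11$ is the first genus in which $\mu$ does not vanish along $\DD_0$. The second formula shows that $\mu$ has a pole along $\Delta^-_{g_1}$ exactly when both components have genus at least $9$. We also show that the multiplicity of $\mu$ at a point $(C,L,L')$ with $C$ smooth equals $5(h^0(L)+h^0(L'))$. All statements concern fixed spin structures; we do not study their sum or the convergence of the integral.

The proofs use several known ideas. Our model of the Hodge complex is a small version of the isotropic intersections of Mumford \cite{Mumford} and of \cite[Sec.\ 4]{FKP1}. It rests on the super Riemann bilinear relations, for which see \cite{Witten-R}. For smooth supercurves with Ramond punctures, a similar normal form, and a criterion for nonvanishing on the diagonal in terms of multiplication of sections, appear in \cite[Secs.\ 2, 6]{CDN}. Our expression of $F$ as a Gaussian average is an algebraic form of the chiral splitting of D'Hoker and Phong \cite{DP}.

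Section \ref{stable-sec} recalls the local structure of stable supercurves and describes periods near the boundary. In Section \ref{normal-sec} we put the Hodge complex into a normal form. Section \ref{measure-sec} contains the regularity theorem. In Section \ref{zeros-sec} we study the zeros of $F$, and in Section \ref{orders-sec} we apply this to compute the orders of $\mu$.

\subsection*{Conventions}
We work with complex analytic superspaces and assume $g\ge 2$. The ideal generated by odd functions is denoted by $\NN$, and the subscript ``bos'' means reduction modulo $\NN$. The \emph{components} of a function are the coefficients of its expansion in the odd coordinates. Estimates for a function are understood componentwise. Transposition of matrices involves no signs. Functions on a factor of a product are also viewed as functions on the product.

\section{Stable supercurves}\label{stable-sec}

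\subsection{Local description}

We recall some facts from \cite{Deligne} and \cite[Thm.\ A, Secs.\ 2, 3]{FKP2}; see also \cite[Prop.\ 6.3]{Ott}. A stable supercurve over $\C$ is given by a pair $x=(C,L)$. Here $C$ is a stable curve and $L$ is a torsion free sheaf of rank one with an isomorphism $L\simeq\underline{\operatorname{Hom}}(L,\om_C)$. The structure sheaf is $\OO_C\oplus L$ and the dualizing sheaf is $\om_C\oplus L$. For a family $\pi:X\to S$, the sheaf $\om=\om_{X/S}$ is flat over $S$, commutes with base change, and comes with a derivation $\delta:\OO_X\to\om$. Near a smooth point there are relative superconformal coordinates $(z,\theta)$, in which
$$\delta h=[dz|d\theta](\partial_\theta+\theta\partial_z)h.$$

From now on $X\to S$ is the universal deformation of a point $x\in\ov{\cS}{}^+$. We take $S$ to be a polydisk centered at $x$ with $2g-2$ odd coordinates, and shrink it when necessary. Each node $e$ of $C$ gives an even coordinate $t=t_e$ on $S$. Near the node, $X$ has one of two forms.
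\begin{itemize}
\item \emph{Neveu--Schwarz (NS) node}: $z_1z_2=-t^2$, $z_1\theta_2=t\theta_1$, $z_2\theta_1=-t\theta_2$, $\theta_1\theta_2=0$. The pair $(z_j,\theta_j)$ is a superconformal coordinate system where $z_j\ne0$.
\item \emph{Ramond node}: $z_1z_2=t$, with one odd coordinate $\theta=\theta_1=\theta_2$. The superconformal structure is generated by $\partial_\theta+\theta(z_1\partial_{z_1}-z_2\partial_{z_2})$.
\end{itemize}
Separating nodes are of NS type. In both cases we set $q_e=z_1z_2\in\OO(S)$.

Let $\Ber_1=\Ber R\pi_*\om$. By \cite[Thm.\ B]{FKP2}, the super Mumford isomorphism $\Psi$ from $\Ber_1^5$ to $\Ber(T^*_S)$ has a pole of order exactly $2$ along $t_e=0$ for an NS node, and exactly $1$ for a Ramond node. Thus, for a generator $\be$ of $\Ber_1$ we have
\begin{equation}\label{mumford-eq}
\Psi(\be^5)=\frac{\vol}{\prod_e q_e},
\end{equation}
where $\vol$ is a generator of $\Ber(T^*_S)$.

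\subsection{Periods near the boundary}

Let $S^\circ\subset S$ be the locus of smooth fibers, and let $\wh S\to S^\circ$ be the covering given by all choices of the logarithms $\log q_e$. It is the pull-back of the universal covering of the locus of smooth curves in the deformation space of $C$. Over the latter covering we fix a symplectic basis $(\alpha_j,\beta_j)$ of the integral homology of the fibers, such that the vanishing cycles lie in the span of the $\alpha_j$:
$$\gamma_e=\sum_j c_{ej}\alpha_j,\qquad c_e=(c_{ej})\in\Z^g.$$
We have $c_e=0$ exactly when $e$ is separating.

Away from the nodes, sections of $\om$ have local primitives with respect to $\delta$, unique up to functions on $S$. They can therefore be integrated over cycles and over paths joining sections of $\pi$. The residue of a meromorphic section of $\om$ at $z=0$ is its coefficient of $[dz|d\theta]\theta z^{-1}$.

\begin{lemma}\label{period-lem}
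Let $\eta$ be a section of $\om$ on $X$ with poles along finitely many disjoint divisors $z=0$ in the smooth locus, all with zero residue. Then for every homology class $\gamma$ of the fibers over $\wh S$, the function
$$\int_\gamma\eta-\sum_e(\gamma_e\cdot\gamma)\frac{\log q_e}{2\pi i}\int_{\gamma_e}\eta$$
comes from a holomorphic function on $S$.
\end{lemma}

\begin{proof}
Cut the family along the circles $|z_1|=\epsilon$ and $|z_2|=\epsilon$ at each node. Represent $\gamma$ by a sum of loops and paths, each lying inside or outside the resulting necks, with the paths ending at the sections $(z_j,\theta_j)=(\epsilon,0)$. Outside the necks the family is smooth and topologically trivial over all of $S$, so the integrals there are holomorphic on $S$.

On the neck at $e$, over $S^\circ$, the section $\eta$ has a primitive
$$\kappa\log z_1+\sum_{k\neq0}a_kz_1^k+\theta_1\sum_k b_kz_1^k,\qquad 2\pi i\kappa=\int_{\gamma_e}\eta.$$
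In the coordinates $(z_2,\theta_2)$ the same primitive has the form
$$\kappa\log q_e-\kappa\log z_2+\sum_{k\ne0}a'_kz_2^k+\theta_2\sum_k b'_kz_2^k.$$
The series in these two expressions are obtained by termwise integration of the Laurent expansions of $\eta$ on $|z_1|=\epsilon$ and on $|z_2|=\epsilon$, respectively. Both circles lie in the smooth locus over all of $S$. Hence $\kappa$ and the values of the series at the respective sections are holomorphic on $S$. So each crossing of the neck contributes $\pm\kappa\log q_e$ plus a holomorphic function, and the sign is its intersection number with $\gamma_e$.
\end{proof}

\section{Normal form of the Hodge complex}\label{normal-sec}

\subsection{Differentials of the second kind}

Let $n=h^0(C,L)$; this number is even. Since $L$ is torsion free, we can successively choose distinct smooth points $P_1,\ldots,P_n$ of $C$ such that $H^0(L(-P))=0$, where $P=\sum P_j$. By duality $H^1(L(P))=0$. Hence $H^0(L(P))$ has dimension $n$, and so it equals $H^0(L)$. Choose relative superconformal coordinates $(z,\theta)$ centered at each $P_j$, and extend $P_j$ to the divisor $z=0$ in $X$.

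Let $E\subset\pi_*\om(P)$ be the subsheaf of sections with zero residues. Near $P_j$ we expand $\eta\in E$ as
$$\eta=[dz|d\theta]\Bigl(\frac{u_j}{z}-\frac{v_j}{2\pi i}+O(z)+\theta\, O(1)\Bigr).$$
This defines maps $u,v:E\to\OO_S^{0|n}$. Let $a$ and $b$ be the columns of $\alpha$-periods and $\beta$-periods of $\eta$. By Lemma \ref{period-lem},
\begin{equation}\label{ab-eq}
a\quad\text{and}\quad b-\sum_e\frac{\log q_e}{2\pi i}\,c_ec_e^t\,a\quad\text{are holomorphic maps } E\to\OO_S^{g|0}.
\end{equation}

\begin{lemma}\label{E-lem}
The formation of $E$ commutes with base change, and $(a,v):E\to\OO_S^{g|n}$ is an isomorphism. There is an exact triangle
$$[E\xrightarrow{\ u\ }\OO_S^{0|n}]\to R\pi_*\om\to\OO_S[-1]\to\ldots,$$
whose second arrow is the trace map.
\end{lemma}

\begin{proof}
Let $n>0$. Then $H^1(\om_C(P))=H^1(L(P))=0$. Hence $\pi_*\om(P)$ is locally free and commutes with base change, and $R\pi_*\om$ is represented by the map of polar parts
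$$(\Res,u):\pi_*\om(P)\to\OO_S^{n|0}\oplus\OO_S^{0|n}.$$
The trace is the sum of the residues. The map $\Res$ takes values in the subbundle of vectors with sum zero. It is onto this subbundle at $x$ because $C$ is connected, and so it is onto near $x$. This gives the triangle and shows that $E$ is locally free and commutes with base change.

If $n=0$, then $R\pi_*\om$ is represented near $x$ by a complex $\OO_S^g\to\OO_S$. Its differential vanishes because the trace $R^1\pi_*\om\to\OO_S$ is surjective, and the same conclusions follow.

In both cases $E|_x=H^0(\om_C)\oplus H^0(L)$. The map $v$ is injective on $H^0(L)$ by the choice of $P$. A section of $\om_C$ with zero $\alpha$-periods has zero residues at the nodes. It is then a holomorphic differential on the normalization whose periods vanish on a real Lagrangian subspace, so it is zero. Thus $(a,v)$ is an isomorphism at $x$, and hence near $x$.
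\end{proof}

The triangle and the coordinates $(a,v)$ give a generator $\be$ of $\Ber_1$ on $S$.

\subsection{Bilinear relations}

Let $U\subset\wh S$ be the dense open set on which the spin structure has no sections. Over $U$ the sheaf $\pi_*\om$ has a basis $\om_1,\ldots,\om_g$ with normalized $\alpha$-periods. Its $\beta$-periods form the superperiod matrix $\Om$.

\begin{prop}\label{normal-prop}
(i) In the coordinates $(a,v)$ on $E$ one has
$$b=\tau a-\psi^tv,\qquad u=\psi a+Av.$$
Here $A$ is a skew-symmetric $n\times n$ matrix of even holomorphic functions on $S$ vanishing at $x$, $\psi$ is an $n\times g$ matrix of odd holomorphic functions on $S$, and
\begin{equation}\label{tau-eq}
\tau=\tau^{\hol}+\sum_e\frac{\log q_e}{2\pi i}\,c_ec_e^t,
\end{equation}
with $\tau^{\hol}$ symmetric and holomorphic on $S$. The reduction $\tau_{\bos}$ is the classical period matrix.

\noindent
(ii) Let $f=\Pf(A)$, with $f=1$ if $n=0$. Then $f_{\bos}$ vanishes exactly where the spin structure has a section. Over $U$ one has
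$$\Om=\tau+\psi^tA^{-1}\psi,\qquad \om_1\wedge\ldots\wedge\om_g=\pm f^2\,\be.$$
\end{prop}

\begin{proof}
(i) Write $b=\tau a+Bv$ and $u=\psi a+Av$. The matrices $\psi$ and $A$ are holomorphic, and $A(x)=0$ because $H^0(L(P))=H^0(L)$. Formula \eqref{tau-eq} follows from \eqref{ab-eq}. Over $S_{\bos}$ the even part of $E$ is the usual Hodge bundle, which identifies $\tau_{\bos}$.

Adjoin auxiliary odd parameters to the base, so that the coordinates $v$ of an even section of $E$ can be independent odd variables. Let $\eta,\eta'$ be two even sections. Cut the smooth fibers into polygons and choose a primitive $h$ of $\eta$; it exists because the residues vanish. As in the classical case, integrating $h\eta'$ over the boundary of the polygon gives
$$a^tb'-b^ta'=2\pi i\sum_j\Res_{P_j}(h\eta').$$
Near $P_j$ we have $h=h_0(z)+\theta(u_jz^{-1}-v_j/2\pi i+O(z))$ with $h_0$ regular. Therefore
$$a^tb'-b^ta'=-(u^tv'+v^tu').$$
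Substitute the expressions for $b,b',u,u'$. The terms in $(a,a')$ give $\tau^t=\tau$, the terms in $(v,v')$ give $A^t=-A$, and the terms in $(a,v')$ give $B=-\psi^t$.

\noindent
(ii) Over $S_{\bos}$ we have $\psi=0$, and by Lemma \ref{E-lem} the matrix $A$ computes the cohomology of the spin structures. This proves the first assertion. Over $U$ the subbundle $\pi_*\om=\ker(u)$ is given by $v=-A^{-1}\psi a$, which yields the formula for $\Om$. Finally, $\om_1\wedge\ldots\wedge\om_g$ is, up to sign, the generator of $\Ber_1$ defined by the coordinates $(a,u)$ on $E$. The change of coordinates $(a,v)\mapsto(a,u)$ has Berezinian $\det(A)^{-1}$, so the corresponding generators differ by the factor $\det(A)=f^2$.
\end{proof}

For $C$ smooth, $f^2$ agrees up to a unit with the function $f^2$ of \cite[Thm.\ 4.14]{FKP1}. By that theorem, $f_{\bos}$ is then a reduced equation of $\DD_0$.

\subsection{First variation}

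For $p\in\C^g$ we set $\xi(p)=\psi p$, a column of $n$ odd functions. Let $\om_p\in H^0(\om_C)$ be the differential with $\alpha$-periods $p$, and let $\sigma_1,\ldots,\sigma_n$ be the basis of $H^0(L)$ dual to the coordinates $v$. For sections $\sigma,\sigma'$ of $L$ we denote by $W(\sigma,\sigma')=\sigma\,d\sigma'-\sigma'\,d\sigma$ their Wronskian. It is a quadratic differential, and on a smooth curve it is nonzero whenever $\sigma$ and $\sigma'$ are linearly independent.

The bundle $E$ and the formula $u=\psi a+Av$ make sense for any family of smooth supercurves of positive genus and of either parity. The next lemma holds in this generality. Part (i) is \cite[Lem.\ 3.5]{FKP1}, and part (ii) goes back to \cite{Nagaraj}.

\begin{lemma}\label{variation-lem}
Let $C$ be smooth. The following hold up to nonzero universal constants.

\noindent
(i) The derivative of $\xi_j(p)$ along an odd tangent vector at $x$ with Kodaira--Spencer class $\chi\in H^1(L^{-1})$ is $\langle\chi,\sigma_j\om_p\rangle$.

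\noindent
(ii) The derivative of $A_{jk}$ along an even tangent vector at $x$ with class $\chi\in H^1(T_C)$ is $\langle\chi,W(\sigma_j,\sigma_k)\rangle$.
\end{lemma}

\begin{proof}
The map $u$ vanishes at $x$. Its derivative on $\eta\in E|_x$ is a polar part whose class in $H^1(L)$ is the obstruction to extending $\eta$ to first order. Pairing this class with $\sigma_j$ recovers the $j$th coordinate of the polar part, up to a constant.

Realize the deformation by regluing a small disk with a superconformal vector field representing $\chi$. The obstruction is then represented by the Lie derivative of $\eta$ on the punctured disk. In case (i), for $\eta=\om_p$, this is $\chi\om_p$. In case (ii), for $\chi=\chi(z)\partial_z$ and $\eta=\sigma_k$, it is $\chi\partial_z\sigma_k+\frac12(\partial_z\chi)\sigma_k$. The product of the latter with $\sigma_j$ has the same residue as $\frac12\chi W(\sigma_j,\sigma_k)$.
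\end{proof}

\section{Supermeasure on the compactified moduli space}\label{measure-sec}

\subsection{The regularity theorem}

A point of the compactified quasi-diagonal is a pair of points $x=(C,L)$, $x'=(C,L')$ of $\ov{\cS}{}^+$ with the same stable curve $C$. A node may have different types for $L$ and $L'$. We apply the preceding constructions to the universal deformations $S$ and $S'$ of $x$ and $x'$, using the same symplectic basis. If $x'=x$, we make all choices in the same way on both sides. Recall from \cite[Sec.\ 5.1]{FKP1} that $S'^c$ has the same structure sheaf as $S'$, with the conjugate $\C$-algebra structure. A tilde marks an object constructed on $S'$ and viewed on $S'^c$.

Near $(x,x')$, the part of the quasi-diagonal lying over smooth curves lifts to $\wh S\times(\wh{S'})^c$ in such a way that the two symplectic bases agree. Where both spin structures have no sections, the section $s$ and the supermeasure are given by
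\begin{equation}\label{s-eq}
s=\pm\frac{(\om_1\wedge\ldots\wedge\om_g)\ot(\wt\om_1\wedge\ldots\wedge\wt\om_g)}{\det(\wt\Om-\Om)},\qquad \mu=(\Psi\ot\wt\Psi)(s^5),
\end{equation}
see \cite[Eq.\ (5.4)]{FKP1}. Let $Y$ be the sum of the imaginary parts of the classical period matrices of the two factors, and set
$$G=(\wt\tau-\tau)^{-1}.$$
Let $\BB$ be the ring of functions on $\wh S\times(\wh{S'})^c$ that are polynomials in the entries of $G$, with coefficients holomorphic on $S\times S'^c$. We take germs at $(x,x')$.

\begin{theorem}\label{reg-thm}
Let $g\ge2$, and let $(x,x')$ be any point of the compactified quasi-diagonal.

\noindent
(i) The matrix $G$ is defined on all of $\wh S\times(\wh{S'})^c$. Every element of $\BB$ is bounded near $(x,x')$, and $\det G=O(1/\det Y)$. If $C$ is of compact type, then $\BB$ is the ring of holomorphic germs at $(x,x')$, and $\det G$ is a unit.

\noindent
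(ii) There is an even element $F\in\BB$, with $F_{\bos}=f_{\bos}\wt f_{\bos}$, such that
$$s=\pm\det(G)\,F^2\cdot\be\ot\wt\be,\qquad
\mu=\pm\det(G)^5F^{10}\cdot\frac{\vol}{\prod_eq_e}\cdot\frac{\wt{\vol}}{\prod_e\wt q_e}.$$
In particular, $s=O(1/\det Y)$, and $s$ is holomorphic near $(x,x')$ if $C$ is of compact type.
\end{theorem}

\subsection{Gaussian averages}

Let $p=(p^1,\ldots,p^g)^t$ be a column of even variables. For a polynomial $\Phi(p)$ and a symmetric matrix $G$ with even entries, we set
$$\langle\Phi\rangle_G=\exp\Bigl(\frac12\sum_{j,k}G_{jk}\frac{\partial^2}{\partial p^j\partial p^k}\Bigr)\Phi\Big|_{p=0}.$$
This expression is linear in the coefficients of $\Phi$ and polynomial in $G$. For real positive definite $G$ it is the average of $\Phi$ over the centered Gaussian measure with covariance $G$. The usual Gaussian integral gives
\begin{equation}\label{gauss-eq}
\bigl\langle\exp(\tfrac12p^tMp)\bigr\rangle_G=\det(1-GM)^{-1/2}
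\end{equation}
as an identity of formal power series in a symmetric matrix $M$, with coefficients polynomial in $G$. So \eqref{gauss-eq} holds for every $G$ whenever the entries of $M$ are even and nilpotent.

Now let $N=\psi^tA^{-1}\psi$, which is defined where $f$ is invertible, and set
\begin{equation}\label{phi-eq}
\phi(p)=f\exp(\tfrac12p^tNp).
\end{equation}

\begin{lemma}\label{phi-lem}
The coefficients of the polynomial $\phi$ are holomorphic on $S$. More precisely,
$$\phi(p)=\sum_J\pm\Pf(A_{J^c})\prod_{j\in J}\xi_j(p),$$
where $J$ runs over the subsets of $\{1,\ldots,n\}$ of even cardinality, and $A_{J^c}$ is the principal submatrix indexed by the complement of $J$.
\end{lemma}

\begin{proof}
We have $p^tNp=\xi^tA^{-1}\xi$ with $\xi=\xi(p)$ odd. Hence
$$\exp(\tfrac12p^tNp)=\sum_J\Pf\bigl((A^{-1})_J\bigr)\prod_{j\in J}\xi_j.$$
Now apply Jacobi's identity for Pfaffians, $\Pf(A)\Pf((A^{-1})_J)=\pm\Pf(A_{J^c})$.
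\end{proof}

\subsection{Proof of Theorem \ref{reg-thm}}

(i) For real $p$, the number $p^t(\Im\tau_{\bos})p$ equals $\frac i2\int\om_p\wedge\ov{\om_p}$, taken over the fiber. It is at least the integral over the complement of the necks. The latter is a quadratic form in $p$ that is continuous on $S_{\bos}$ and positive definite at $x$. The same holds on $S'$, so $Y^{-1}$ is bounded.

By \eqref{tau-eq}, in our coordinates we can write $\wt\tau-\tau=T+\nu$. Here $T$ does not involve the odd coordinates, $\Im T=-Y$, and $\nu$ has nilpotent entries that are holomorphic on $S\times S'^c$. The matrix $Y^{-1/2}TY^{-1/2}+i$ is real and symmetric. Diagonalizing it, we see that $T$ is invertible and that
$$\|T^{-1}\|\le\|Y^{-1}\|,\qquad|\det T|\ge\det Y.$$
Now $G=(1+T^{-1}\nu)^{-1}T^{-1}$, and the first factor is a finite geometric series with bounded terms. This proves both estimates. If $C$ is of compact type, then all $c_e$ vanish. In this case $\wt\tau-\tau$ is holomorphic on $S\times S'^c$, and it is invertible at $(x,x')$ because $T^{-1}$ is bounded.

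\noindent
(ii) Define
\begin{equation}\label{F-eq}
F=\bigl\langle\phi(p)\,\wt\phi(ip)\bigr\rangle_G .
\end{equation}
By Lemma \ref{phi-lem}, $F$ belongs to $\BB$ and $F_{\bos}=f_{\bos}\wt f_{\bos}$. Where $f\wt f$ is invertible, \eqref{gauss-eq} gives
$$F^2=f^2\wt f^2\det\bigl(1-G(N-\wt N)\bigr)^{-1}.$$
By Proposition \ref{normal-prop}(ii), we have $\wt\Om-\Om=G^{-1}(1-G(N-\wt N))$, and the numerator in \eqref{s-eq} is $\pm f^2\wt f^2\,\be\ot\wt\be$. This proves the formula for $s$. The formula for $\mu$ follows from \eqref{mumford-eq}.
\qed

\section{Study of the zeros}\label{zeros-sec}

\subsection{The ideal of the supermeasure}

Let $\KK\subset\OO_{S,x}$ be the ideal generated by the coefficients of $\phi$. By \eqref{F-eq},
\begin{equation}\label{FK-eq}
F\in\KK\wt\KK\cdot\BB.
\end{equation}
We will show that $\KK$ cannot be replaced by a smaller ideal, and that the same holds for all powers of $F$. We need the following standard fact.

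\begin{lemma}\label{dense-lem}
The period matrices of the curves in a nonempty open subset of the Teichm\"uller space are Zariski dense in the space of symmetric matrices.
\end{lemma}

\begin{proof}
The Teichm\"uller space is connected. By the identity theorem, the Zariski closure of our set in the Lagrangian Grassmannian is also the closure of the set of all period matrices. It is therefore invariant under $\operatorname{Sp}(2g,\Z)$, and hence under the Zariski closure $\operatorname{Sp}(2g,\C)$ of this group. The latter acts transitively.
\end{proof}

\begin{theorem}\label{ideal-thm}
Let $(x,x')$ be any point of the compactified quasi-diagonal, let $I\subset\OO_{S,x}$ be an ideal, and let $k\ge1$. Then $F^k\in I\BB$ if and only if $\KK^k\subset I$.

In particular, if $C$ is of compact type, then $\KK^{10}$ is the smallest ideal of $\OO_{S,x}$ modulo which $s^5$ vanishes near $(x,x')$.
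\end{theorem}

\begin{proof}
The ``if'' part follows from \eqref{FK-eq}. Conversely, suppose that $F^k=\sum_jw_jH_j(G)$, where $w_j\in I$ and the $H_j$ are polynomials with holomorphic coefficients. Consider the polynomial $H(G)=\langle\phi\rangle_G^k$ in an indeterminate symmetric matrix $G$. We first show that its coefficients lie in $I$.

Restrict the given identity to $\wh S\times\{x''\}$, where $x''$ is a point of $\wh{S'}$ at which $\wt f\ne0$. Then $\wt\phi$ becomes the nonzero constant $\wt f(x'')$, and $\wt\tau$ becomes the conjugate $Z$ of the classical period matrix at $x''$. For large $d$, the expressions $\wh H(T)=\det(T)^dH(T^{-1})$ and $\wh H_j(T)=\det(T)^dH_j(T^{-1})$ are polynomials in a symmetric matrix $T$. We get
$$\wt f(x'')^k\,\wh H(Z-\tau)=\sum_jw_j\,\wh H_j(Z-\tau)|_{x''}.$$
Both sides are polynomials in the $\log q_e$ with coefficients in $\OO(S)$. They agree for all branches of the logarithms, so they agree as polynomials. Taking constant terms gives $\wh H(Z-\tau^{\hol})\in I$. As $x''$ varies, the matrices $Z$ form a Zariski dense set, by Lemma \ref{dense-lem}. So the polynomial $Z\mapsto\wh H(Z-\tau^{\hol})$ is zero modulo $I$. Translating the variable, we see that $\wh H$ is zero modulo $I$, and hence so is $H$.

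Next, let $p_1,\ldots,p_k$ be independent columns of variables, and set
$$\Phi=\phi(p_1)\cdots\phi(p_k),\qquad\Gamma=\sum_jp_jp_j^t.$$
The coefficients of $\Phi$ generate $\KK^k$. Where $f$ is invertible we have $\Phi=f^k\exp(\frac12\tr(N\Gamma))$. Hence $\Phi$ is invariant under the orthogonal group $O(k)$ acting on the index $j$. Let $\lambda$ be a $\C$-linear functional on $\OO_{S,x}/I$. For real positive definite $T$, the equality $\lambda(H(T^{-1}))=0$ says that
$$\int_{\R^{gk}}\lambda(\Phi)\,e^{-\tr(T\Gamma)/2}\,dp_1\cdots dp_k=0.$$
Differentiating repeatedly in $T$ at $T=1$, we find that $\lambda(\Phi)e^{-\tr(\Gamma)/2}$ has zero integral against every polynomial in $\Gamma$. The complex conjugate of $\lambda(\Phi)$ is $O(k)$-invariant, so it is such a polynomial by the first fundamental theorem of invariant theory. Hence $\lambda(\Phi)=0$. Since $\lambda$ is arbitrary, $\KK^k\subset I$.
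\end{proof}

\subsection{Multiplicity at a smooth curve}

\begin{prop}\label{mult-prop}
Let $C$ be smooth. Then $f_{\bos}$ has multiplicity $h^0(L)/2$ at $x$. The order of $\mu$ with respect to the maximal ideal of $(x,x')$ is exactly $5(h^0(L)+h^0(L'))$.
\end{prop}

\begin{proof}
By Lemma \ref{phi-lem}, all coefficients of $\phi$, including $f$, have order at least $n/2$ at $x$. With \eqref{FK-eq} this gives the lower bounds. Since $F_{\bos}=f_{\bos}\wt f_{\bos}$, it remains to find an even tangent vector along which the derivative of $A$ is nondegenerate.

The Wronskian of two independent sections is nonzero. Hence a general double point imposes two conditions on any space of sections of dimension at least $2$. So there are distinct points $R_1,\ldots,R_{n/2}$ such that the map $H^0(L)\to\bigoplus_lL/L(-2R_l)$ is an isomorphism. Let $\chi\in H^1(T_C)$ be the sum of the classes of the vector fields $z^{-1}\partial_z$ at these points. By Lemma \ref{variation-lem}(ii), the derivative of $A$ along $\chi$ is a nonzero multiple of the form $\sum_lW(\sigma,\sigma')(R_l)$. Under the above isomorphism this is a direct sum of $n/2$ standard symplectic forms.
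\end{proof}

\subsection{Spin structures with two sections}

For $n=2$ we have
\begin{equation}\label{two-eq}
\phi(p)=f-\xi_1(p)\xi_2(p)=f+\tfrac12p^tQp,\qquad Q=fN.
\end{equation}
Let $V$ be the odd cotangent space of $S$ at $x$. We say that $p_1,\ldots,p_r\in\C^g$ form a \emph{free system} if the differentials of the $2r$ functions $\xi_1(p_l),\xi_2(p_l)$ are linearly independent in $V$.

\begin{lemma}\label{positive-lem}
Suppose that $C$ is of compact type, $n=2$ and $x'=x$. Then
$$F=y\wt y-\rho,\quad\text{where}\quad y=f+\tfrac12\tr(GQ),\quad\wt y=\wt f-\tfrac12\tr(G\wt Q),\quad\rho=\tfrac12\tr(GQG\wt Q).$$
Let $\rho_0\in\bigwedge^2V\ot\bigwedge^2\ov V$ be the value at $(x,x)$ of the class of $\rho$ in $\NN^4/\NN^5$. If there is a free system of $r$ vectors, then $\rho_0^r\neq0$.
\end{lemma}

\begin{proof}
The formula for $F$ follows from \eqref{F-eq} and the identities
$$\langle p^tQp\rangle_G=\tr(GQ),\qquad\langle (p^tQp)(p^t\wt Qp)\rangle_G=\tr(GQ)\tr(G\wt Q)+2\tr(GQG\wt Q).$$
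At $(x,x)$ we have $G=\frac i2(\Im\tau(x))^{-1}$. After a real linear change of the variables $p$, this matrix becomes $\frac i2$ times the identity. Let $Q^0_{jk}\in\bigwedge^2V$ be the classes of the entries of $Q$ in the new variables. Then $\rho_0=-\frac18\sum_{j,k}Q^0_{jk}\ot\ov{Q^0_{jk}}$, and so
$$\rho_0^r=(-\tfrac18)^r\sum_\zeta\zeta\ot\ov\zeta,$$
where $\zeta$ runs over all ordered products of $r$ of the $Q^0_{jk}$. This sum of positive semidefinite hermitian tensors vanishes only if every $\zeta$ is zero. But for a free system, the class of $\prod_l\xi_1(p_l)\xi_2(p_l)$ in $\bigwedge^{2r}V$ is nonzero, and it is a linear combination of the $\zeta$.
\end{proof}

\section{Application to the orders along divisors}\label{orders-sec}

We will use the following observation about germs of functions on a supermanifold. The \emph{leading term} of a nonzero germ is its class in $\NN^l/\NN^{l+1}$, for the largest possible $l$. These quotients are free modules over the domain $\OO/\NN$. Hence, if $w$ is even and $w_{\bos}\ne0$, then multiplication by $w$ multiplies leading terms by $w_{\bos}$. In particular, $w$ is not a zero divisor, and $w_{\bos}$ divides the leading term of every nonzero multiple of $w$.

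\subsection{The theta-null divisor}

Here $g\ge3$, since $\DD_0$ is empty in genus $2$. The first assertion of the next lemma is known, see \cite{Teixidor}; we include a short proof.

\begin{lemma}\label{generic-lem}
At a general point $x=(C,L)$ of any component of $\DD_0$, the linear system $|L|$ is a pencil without base points. At such a point there is a free system of $g-1$ vectors.
\end{lemma}

\begin{proof}
The component has dimension $3g-4$. Near a general point it is smooth and $h^0(L)$ is constant on it, so $A$ vanishes on it. By Lemma \ref{variation-lem}(ii), its conormal line contains the linearly independent elements $W(\sigma_1,\sigma_k)$, $2\le k\le n$. Hence $n=2$.

Suppose that at a general point of the component $|L|$ has a base point $R$. We can choose $R$ locally as a holomorphic function of the point. This gives a subspace of dimension $3g-4$ in $H^1(T_C(-R))$ along which all sections of $L(-R)$ extend. Apply the computation of Lemma \ref{variation-lem}(ii) with a disk not containing $R$. It shows that this subspace is annihilated by
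$$W(\sigma,\sigma')\in H^0(\om_C^2(R))\qquad\text{for all }\sigma\in H^0(L(-R)),\ \sigma'\in H^0(L(R)).$$
We have $h^0(L(-R))=2$ and $h^0(L(R))=3$, so the elements $\sigma\wedge\sigma'$ span $\bigwedge^2H^0(L(R))$. Every element of this three-dimensional space is decomposable, so $W$ is injective on it. Since $h^1(T_C(-R))=3g-2$, our subspace has dimension at most $3g-5$. This is a contradiction.

By the base point free pencil trick, the solutions of $\sigma_1\eta_1+\sigma_2\eta_2=0$ with $\eta_j\in H^0(\om_C)$ are the pairs $(\sigma_2\sigma,-\sigma_1\sigma)$ with $\sigma\in H^0(L)$. The differentials $\sigma_1^2,\sigma_1\sigma_2,\sigma_2^2$ are linearly independent, so there is a linear form $\lambda$ on $H^0(\om_C)$ with $\lambda(\sigma_j\sigma_k)=\delta_{jk}$. No nonzero solution has both entries in $\ker\lambda$. Hence the multiplication $H^0(L)\ot\ker\lambda\to H^0(\om_C\ot L)=V$ is injective. By Lemma \ref{variation-lem}(i), the $\alpha$-periods of a basis of $\ker\lambda$ form a free system.
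\end{proof}

By an \emph{equation of $k\DD_0$} we mean an even function $w$ such that $w_{\bos}$ is $f_{\bos}^k$ times a unit. We do not require $w$ to be a $k$th power.

\begin{theorem}\label{theta-thm}
Let $g\ge3$ and $m=\max(11-g,0)$. Let $(x,x')$ be a point of the quasi-diagonal with $C$ smooth and $x\in\DD_0$.

\noindent
(i) The largest $k$ such that $\mu$ is divisible near $(x,x')$ by an equation of $k\DD_0$ defined on $S$ is $k=m$.

\noindent
(ii) If $x'=x$, the same holds when one allows equations of $k\DD_0$ defined on $S\times S^c$.
\end{theorem}

\begin{proof}
We first recover the lower bound of \cite{FKP1}. The entries of $fN$ are holomorphic and lie in $\NN^2$, and $\NN^{2g}=0$ on $S$. So for $g\le 11$ we have
$$\prod_{j=1}^{10}\phi(p_j)=\sum_{l=0}^{g-1}\frac{f^{10-l}}{l!}\Bigl(\frac12\sum_jp_j^t(fN)p_j\Bigr)^l.$$
Thus $\KK^{10}\subset(f^m)$ for all $g$, and $(f\wt f)^m$ divides $\mu$ by \eqref{FK-eq}.

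Now let $w$ be an equation of $k\DD_0$ that divides $\mu$. Divisibility persists at nearby points. So we may move $x$ to a point as in Lemma \ref{generic-lem} and make our constructions there. Set $r=10-m=\min(10,g-1)$ and choose a free system $p_1,\ldots,p_r$.

\noindent
(i) By Theorem \ref{ideal-thm} we have $\KK^{10}\subset(w)$. By \eqref{two-eq}, $w$ then divides $f^m\prod_{l=1}^r\xi_1(p_l)\xi_2(p_l)$. The leading term of this function is $f_{\bos}^m$ times a section of $\NN^{2r}/\NN^{2r+1}$ that does not vanish at $x$. Hence $k\le m$.

\noindent
(ii) We use Lemma \ref{positive-lem}. Since $\rho^g=0$, the binomial formula gives
$$F^{10}=\wt y^{\,m}M,\qquad M\equiv\binom{10}{r}y^m(-\rho)^r\mod(\wt y).$$
By Proposition \ref{mult-prop}, $\wt y$ is part of a coordinate system. The restriction of $w_{\bos}$ to the smooth hypersurface $\wt y=0$ is nonzero, so $w$ is not a zero divisor modulo $\wt y$. In the equation $ww'=\wt y^{\,m}M$ we can therefore cancel the factors $\wt y$ one at a time, and we find that $w$ divides $M$. So on the hypersurface, $w$ divides $y^m\rho^r$. The leading term of $y^m\rho^r$ is $f_{\bos}^m$ times a section whose value at $(x,x)$ is $\rho_0^r\ne0$. Hence $k\le m$.
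\end{proof}

\begin{remark}
Part (ii) does not extend to the whole quasi-diagonal. If $h^0(L')=0$, then $F$ is itself an equation of $\DD_0$ on $S\times S'^c$, and $F^{10}$ divides $\mu$.
\end{remark}

\subsection{The boundary divisors}

Let $C$ have a single node, with parameters $t$ and $q$. The \emph{order} of $\mu$ along $t=0$ is the largest integer $d$ such that
$$\mu\in t^d\,\wt q^{\,-1}\det(G)^5\,\BB\cdot\vol\cdot\wt{\vol}.$$
For a separating node this is the usual order of a meromorphic section, by Theorem \ref{reg-thm}(i). For a nonseparating node it is the order after removing the logarithmic factor $\det(G)^5$.

Recall that $\Delta^-_{g_1}$, for $1\le g_1\le g_2=g-g_1$, parametrizes unions of two odd spin curves $(C_1,L_1)$ and $(C_2,L_2)$ of genera $g_1$ and $g_2$. At its general point, $h^0(L_1)=h^0(L_2)=1$ and the two sections do not vanish at the node. Thus $n=2$, and we take $P_j\in C_j$. We choose the symplectic basis so that its first $g_1$ pairs of cycles lie on $C_1$ and the others on $C_2$.

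\begin{lemma}\label{odd-odd-lem}
At such a point $x$ of $\Delta^-_{g_1}$ the following hold.

\noindent
(i) The function $f$ is $t$ times a unit. The entries $\psi_{1k}$ with $k>g_1$ and $\psi_{2j}$ with $j\le g_1$ are divisible by $t$.

\noindent
(ii) The remaining $g$ entries of $\psi$ have linearly independent differentials at $x$.
\end{lemma}

\begin{proof}
(i) Over $t=0$ the family consists of two smooth families $X_1,X_2$ glued along sections. Let $E_j$ be the bundle of Lemma \ref{E-lem} for $(X_j,P_j)$. Near the node, a section of $E_j$ equals $\delta h$ for a function $h\in(z_j,\theta_j)$, and $h$ extends by zero to the other branch. So extension by zero defines a map $E_1\oplus E_2\to E|_{t=0}$. It respects the coordinates $(a,v)$ and the map $u$, and in particular it is an isomorphism. Thus $A$ and $\psi$ are block diagonal modulo $t$. This proves the assertion about $\psi$ and shows that $t$ divides $f=A_{12}$.

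To see that $f/t$ is a unit, we work over $S_{\bos}$. Extend $\sigma_1,\sigma_2$ to the basis of the odd part of $E$ dual to $v$. Their product under the spin pairing is a meromorphic $1$-form, with residue $-f/2\pi i$ at $P_1$. By the residue theorem on the corresponding half of the curve, $f=\pm\int_{|z_1|=\epsilon}\sigma_1\sigma_2$. Near the node write $\sigma_k=h_{k1}(z_1)\theta_1+h_{k2}(z_2)\theta_2$, with holomorphic $h_{kj}$. The spin pairing is given by
$$\theta_1\cdot\theta_1=dz_1,\qquad\theta_2\cdot\theta_2=dz_2,\qquad\theta_1\cdot\theta_2=t\,dz_1/z_1.$$
The terms with $dz_1$ and $dz_2$ are exact, so
$$f/t=\pm\int_{|z_1|=\epsilon}(h_{11}h_{22}+h_{12}h_{21})\frac{dz_1}{z_1}.$$
At $x$ the section $\sigma_k$ is supported on $C_k$. The integral is therefore $2\pi i\,h_{11}(0)h_{22}(0)\ne0$.

\noindent
(ii) Any pair of classes in $H^1(L_1^{-1})\oplus H^1(L_2^{-1})$ can be realized by regluing disks away from the node. So it comes from an odd tangent vector to $t=0$. Apply Lemma \ref{variation-lem}(i) to $X_1$ and to $X_2$. The assertion follows because multiplication by $\sigma_j$ is an injective map $H^0(\om_{C_j})\to H^0(\om_{C_j}\ot L_j)$.
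\end{proof}

Part (ii) of the next theorem is essentially contained in \cite{FKP2,FKP3}; we include it to complete the list of divisors.

\begin{theorem}\label{bdry-thm}
Let $(x,x')$ be a point of the compactified quasi-diagonal, where $x$ is a general point of a boundary divisor.

\noindent
(i) The order of $\mu$ along $\Delta^-_{g_1}$ is $d=\max(8-g_1,-2)$. If $x'=x$, then $(t\wt t)^{-d}\mu$ is holomorphic, and one of its components is nonzero at $(x,x)$.

\noindent
(ii) Along any other boundary divisor, the order of $\mu$ is $-2$ for an NS node and $-1$ for a Ramond node.
\end{theorem}

\begin{proof}
(i) By \eqref{two-eq} and Lemma \ref{odd-odd-lem}(i), we have $\KK=(t)+\QQ$, where $\QQ$ is generated by the products $\psi_{1j}\psi_{2k}$ with $j\le g_1<k$. A product of $g_1+1$ of these generators contains a repeated odd factor, so $\QQ^{g_1+1}=0$. Let $r=\min(10,g_1)$. Then $\KK^{10}\subset(t^{10-r})$. On the other hand, $\KK^{10}$ contains
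$$t^{10-r}\prod_{l=1}^r\psi_{1l}\,\psi_{2,g_1+l},$$
which is not divisible by $t^{11-r}$, by Lemma \ref{odd-odd-lem}(ii). By Theorem \ref{ideal-thm}, $F^{10}$ has order exactly $10-r$ along $t=0$. Since $q=-t^2$, the order of $\mu$ is $8-r=d$.

Now let $x'=x$. By \eqref{FK-eq}, $F^{10}$ is divisible by $(t\wt t)^{10-r}$, so $(t\wt t)^{-d}\mu$ is holomorphic. Give weight $2$ to the even coordinates and weight $1$ to the odd coordinates, and use the notation of Lemma \ref{positive-lem}. The matrix $G(x,x)$ is block diagonal, while the weight $2$ part of $Q$ has zero diagonal blocks. So $\tr(GQ)$ and $\tr(G\wt Q)$ have no terms of weight $2$. Hence the weight $40$ part of $F^{10}$ is $(c\,t\wt t-\rho_0)^{10}$, with $c\ne0$.

For $1\le l\le r$, let $p_l$ be the sum of the standard basis vectors of $\C^g$ with indices $l$ and $g_1+l$. These vectors form a free system by Lemma \ref{odd-odd-lem}, so $\rho_0^r\neq0$. Thus the Taylor series of $F^{10}/(t\wt t)^{10-r}$ contains a nonzero multiple of $\rho_0^r$, which involves only the odd coordinates.

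\noindent
(ii) At a general point of any other boundary divisor we have $h^0(L)=0$. For an NS node this holds because $L$ comes from general even theta-characteristics on the components of the normalization. For a Ramond node, let $R,R'$ be its preimages on the normalization $C'$. The pull-back of $L$ is a square root of $\om_{C'}(R+R')$. Letting $R'$ tend to a general point $R$ of a general curve $C'$, we see that generically this square root has $h^0=1$. Since $h^0(L)$ is even, it is zero.

Thus $\KK=\OO_{S,x}$, and $F^{10}\notin t\BB$ by Theorem \ref{ideal-thm}. By Theorem \ref{reg-thm}, the order of $\mu$ is that of $1/q$.
\end{proof}

\end{document}
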